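\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bD}{{\mathbb{D}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fM}{{\mathfrak{M}}}
\renewcommand{\phi}{\varphi}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Point derivations and semicrossed products]{Point derivations and
semicrossed products by automorphisms of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
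Davidson and Katsoulis proved that, for $n\ge2$, the algebra
$\fA_n\times_\phi\bZ^+$ is a complete invariant for the conjugacy class of an
isometric automorphism $\phi$ of the non-commutative disc algebra $\fA_n$.
We give a short elementary proof, which locates the ball by its peak points
and recovers $\phi$ by counting point derivations. It covers all algebraic
isomorphisms, and applies unchanged to the $d$-shift algebra $\A_d$, $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the semicrossed products of the non-commutative disc algebra
$\fA_n$, and of the $d$-shift algebra $\A_d$, by isometric automorphisms.
By a theorem of Davidson and Katsoulis \cite[Theorems 5.3 and 6.1]{DK}, two
semicrossed products of one of these algebras are isomorphic precisely when the
automorphisms are conjugate. Our purpose is to give a simpler proof.

The use of nonself-adjoint algebras as conjugacy invariants is due to Arveson
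\cite{Arv}, and the universal construction to Peters \cite{Pet}; the survey
\cite{DFK} describes the subject. Semicrossed products of the disc algebra were
studied in \cite{BP} and classified in \cite{DKconj} by means of characters and
upper triangular $2\times2$ representations.

Two difficulties arise in several variables. First, the ball must be recognized
inside the character space, which may have a second piece of the same dimension.
In \cite{DK}, which contains the only earlier proof known to us, this is done by
listing the maximal analytic sets and applying Ligocka's theorem on
biholomorphisms of product domains. We observe instead that, for $\phi\ne\id$,
the sphere is the only simply connected path component of the closure of the
peak points.

Second, $\fA_n$ has many triangular representations of its own, which say nothing
about $\phi$. The main technical work of \cite{DK} is to exclude them, by showing
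that isomorphisms preserve the ideal generated by the universal contraction.
That takes nest representations of every size and a perturbation argument.
We count the $2\times2$ representations instead. Their corner entries are point
derivations. At a pair $(x,y)$ of points of the ball, the space of these
derivations has the same dimension for the semicrossed product as for $\fA_n$,
except that it has one more when the automorphism moves $y$ to $x$.
When two semicrossed products are compared, the contribution of $\fA_n$ cancels,
so it need not even be computed.

Several ingredients are borrowed. The list of characters, and the covariance
computation in Lemma~\ref{L:count}, come from \cite{DKconj,DK}.
Katsoulis and Kribs \cite{KK} and Solel \cite{Sol} used two-dimensional
representations to count the edges of a graph, and Duncan \cite{Dun} studied point
derivations of graph algebras. Telling domains apart by the topology of their
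Shilov boundaries is a classical device. Lemma~\ref{L:cont} is the standard gliding
hump argument behind Sinclair's stability lemma \cite{Sin}, which is applied to
related algebras in \cite{DHK,KK,DKmult}.

Fix $n\ge2$. Popescu's algebra $\fA_n$ is the unital norm closed algebra generated
by the left creation operators $S_1,\dots,S_n$ on the full Fock space over $\bC^n$.
Let $\bB_n$ be the open unit ball of $\bC^n$, and $\Aut(\bB_n)$ its group of
biholomorphisms. These maps extend holomorphically to a neighbourhood of
$\ol{\bB}_n$ \cite[Section 2.2]{Rud}. We use just two facts about $\fA_n$, both
of which are also taken as known in \cite{DK}. The first is from \cite{Pop}.

\begin{itemize}
\item[(F1)] The characters of $\fA_n$ are the functionals $\theta_z$,
$z\in\ol{\bB}_n$, determined by $\theta_z(S_i)=z_i$.
\end{itemize}

Each function $z\mapsto\theta_z(A)$ is a uniform limit of polynomials. So any
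algebra automorphism $\phi$ of $\fA_n$ induces a homeomorphism $\hat\phi$ of
$\ol{\bB}_n$, given by $\theta_z\circ\phi=\theta_{\hat\phi(z)}$, which together with
its inverse is holomorphic on $\bB_n$. By the maximum principle,
$\hat\phi\in\Aut(\bB_n)$. Note that
$\widehat{\alpha\phi}=\hat\phi\circ\hat\alpha$.
Let $\Aut(\fA_n)$ be the group of isometric automorphisms. The second fact is due
to Voiculescu, Davidson--Pitts and Popescu \cite{V,DP,Pop_auto}; see also
\cite[Section 2]{Ram}.

\begin{itemize}
\item[(F2)] The map $\phi\mapsto\hat\phi$ is a bijection of $\Aut(\fA_n)$ onto
$\Aut(\bB_n)$, and every element of $\Aut(\fA_n)$ is completely isometric.
\end{itemize}

\section{Crossed products}\label{S:crossed}

\begin{defn}
Let $\phi\in\Aut(\fA_n)$. A \emph{covariant pair} $(\pi,K)$ consists of a
completely contractive representation $\pi$ of $\fA_n$ and a contraction $K$ such
that $\pi(A)K=K\pi(\phi(A))$ for $A\in\fA_n$. The \emph{semicrossed product}
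$\fA_n\times_\phi\bZ^+$ is the completion of the algebra of polynomials
$\sum_{k\ge0}U^kA_k$, with $A_k\in\fA_n$ and $AU=U\phi(A)$, in the norm
$\sup_{(\pi,K)}\|\sum K^k\pi(A_k)\|$.
\end{defn}

One covariant pair consists of $\pi(A)=\diag(A,\phi(A),\phi^2(A),\dots)$ and the
forward shift $K$. For this pair, the $(k,0)$ entry of $\sum K^j\pi(A_j)$ is $A_k$.
Hence the coefficient maps $E_k(\sum U^jA_j)=A_k$ extend to contractions from
$\fA_n\times_\phi\bZ^+$ to $\fA_n$. Put $E_k=0$ for $k<0$. Checking on polynomials,
we see that $E_0$ is a homomorphism and that
\begin{align}
 E_k(UB)&=E_{k-1}(B),\label{E:shift}\\
 E_1(BC)&=\phi(E_0(B))\,E_1(C)+E_1(B)\,E_0(C).\label{E:leibniz}
\end{align}

For $t\in\bT$ there is an isometric gauge automorphism $\beta_t$ which fixes
$\fA_n$ and sends $U$ to $tU$. The continuous function $t\mapsto\beta_t(B)$ has
Fourier series $\sum_{k\ge0}t^kU^kE_k(B)$. By Fej\'er's theorem, the maps $E_k$
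therefore separate points.

\begin{lem}\label{L:cont}
Every algebra isomorphism $\gamma$ of a Banach algebra $\C$ onto
$\fA_n\times_\phi\bZ^+$ is bounded.
\end{lem}

\begin{proof}
By the closed graph theorem, it is enough to show that each $T_k=E_k\gamma$ is
bounded. Suppose not, and let $k\ge0$ be least with $T_k$ unbounded.
Let $v=\gamma^{-1}(U)$, and choose $c_1,c_2,\ldots\in\C$ successively so that
\[
 \|c_m\|\le(2+2\|v\|)^{-m}
 \quad\text{and}\quad
 \|T_kc_m\|\ge m+\sum_{j<m}\|\gamma(c_j)\| .
\]
Set $c=\sum_{j\ge1}v^jc_j$ and $r_m=\sum_{j>m}v^{j-m-1}c_j$. Then $\|r_m\|\le1$ and
\[
 \gamma(c)=\sum_{j<m}U^j\gamma(c_j)+U^m\gamma(c_m)+U^{m+1}\gamma(r_m).
\]
Applying the contraction $E_{k+m}$ and using \eqref{E:shift}, we get
\[
 \|\gamma(c)\|\ge\|T_kc_m\|-\sum_{j<m}\|\gamma(c_j)\|-\|T_{k-1}r_m\|
 \ge m-\|T_{k-1}\|
\]
for every $m$, which is impossible.
\end{proof}

\section{The character space and its peak points}

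Let $F$ be the set of fixed points of $\hat\phi$ in $\ol{\bB}_n$. A character of
$\fA_n\times_\phi\bZ^+$ is determined by its restriction $\theta_z$ to $\fA_n$ and
its value $\lambda\in\ol{\bD}$ at $U$. We denote it by $\theta_{z,\lambda}$.
The pair $(\theta_z,\lambda)$ is covariant exactly when
$\lambda z=\lambda\hat\phi(z)$. Thus the character space is the compact set
\[
 \fM_\phi=(\ol{\bB}_n\times\{0\})\cup(F\times\ol{\bD})\subset\bC^{n+1},
\]
and each Gelfand transform $\hat B$ is a uniform limit of polynomials on it.

\begin{defn}
A point $p\in\fM_\phi$ is a \emph{peak point} if there is
$B\in\fA_n\times_\phi\bZ^+$ with $|\hat B(q)|<|\hat B(p)|$ for all $q\ne p$.
Let $\Gamma_\phi$ be the closure of the set of peak points.
\end{defn}

\begin{lem}\label{L:sphere}
If $\phi\ne\id$, then $\partial\bB_n\times\{0\}$ is the unique simply connected path
component of $\Gamma_\phi$. If $\phi=\id$, there is no such component.
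\end{lem}

\begin{proof}
Let $(z,\lambda)$ be a peak point. If $z\in F$, the maximum principle on
$\{z\}\times\ol{\bD}$ gives $|\lambda|=1$, and the gauge automorphisms show that
$\{z\}\times\bT$ consists of peak points. If $z\notin F$, then $\lambda=0$, and the
maximum principle on $\ol{\bB}_n\times\{0\}$ gives $\|z\|=1$. Conversely, if
$\zeta\in\partial\bB_n\setminus F$, then $1+\langle z,\zeta\rangle$ peaks at
$(\zeta,0)$, as this is the only point of $\fM_\phi$ over $\zeta$. Hence
\[
 \Gamma_\phi=\big(\,\ol{\partial\bB_n\setminus F}\times\{0\}\big)\cup(Y\times\bT)
\]
for some compact, possibly empty, set $Y\subset F$. The two pieces are compact and
disjoint. Each path component of the second is a product with $\bT$, and so is not
simply connected. If $\phi=\id$, the first piece is empty.

Suppose that $F$ contains a non-empty open subset $W$ of $\partial\bB_n$. For
$\zeta\in W$, the map $t\mapsto\hat\phi(t\zeta)-t\zeta$ is holomorphic near
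$\ol{\bD}$ and vanishes on an arc of $\bT$, hence on $\bD$. So $\hat\phi$ is the
identity on the open set $\{r\zeta:0<r<1,\ \zeta\in W\}$, and therefore everywhere.
By (F2), $\phi=\id$. Thus for $\phi\ne\id$, the first piece is the whole sphere
$\partial\bB_n\times\{0\}$, which is simply connected because $n\ge2$.
\end{proof}

\begin{cor}\label{C:ball}
Let $\gamma:\fA_n\times_{\phi_1}\bZ^+\to\fA_n\times_{\phi_2}\bZ^+$ be an algebra
isomorphism. Then either $\phi_1=\phi_2=\id$, or there is $f\in\Aut(\bB_n)$ such that
$\theta_{z,0}\circ\gamma=\theta_{f(z),0}$ for all $z\in\ol{\bB}_n$.
\end{cor}

\begin{proof}
The map $\theta\mapsto\theta\circ\gamma$ is a homeomorphism of $\fM_{\phi_2}$ onto
$\fM_{\phi_1}$ which identifies the two algebras of Gelfand transforms. So it
carries $\Gamma_{\phi_2}$ onto $\Gamma_{\phi_1}$. By Lemma~\ref{L:sphere}, either
$\phi_1=\phi_2=\id$, or it carries $\partial\bB_n\times\{0\}$ onto itself.

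In the latter case, $z\mapsto\theta_{z,0}(\gamma(U))$ vanishes on the sphere, and
hence on the ball. Thus $\theta_{z,0}\circ\gamma=\theta_{f(z),0}$, where the
coordinates $f_i(z)=\theta_{z,0}(\gamma(S_i))$ are holomorphic on $\bB_n$. The same
reasoning for $\gamma^{-1}$ gives an inverse of $f:\ol{\bB}_n\to\ol{\bB}_n$ which is
holomorphic on $\bB_n$. As $f$ maps the sphere onto itself, $f\in\Aut(\bB_n)$.
\end{proof}

\section{Point derivations}

\begin{defn}
Let $p,q$ be characters of a unital Banach algebra. A \emph{$(p,q)$-derivation}
is a bounded linear functional $D$ satisfying
\[
 D(BC)=p(B)D(C)+D(B)q(C).
\]
For $x,y\in\ol{\bB}_n$, let $m(x,y)$ be the dimension of the space of
$(\theta_x,\theta_y)$-derivations of $\fA_n$. Let $m_\phi(x,y)$ be the dimension of
the space of $(\theta_{x,0},\theta_{y,0})$-derivations of $\fA_n\times_\phi\bZ^+$.
\end{defn}

A derivation vanishes at the identity and is determined by its values on a set of
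generators. In particular, $m(x,y)\le n$.

\begin{lem}\label{L:count}
For all $x,y\in\ol{\bB}_n$,
\[
 m_\phi(x,y)-m(x,y)=
 \begin{cases}1&\text{if }x=\hat\phi(y),\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Restriction to $\fA_n$ maps the $(\theta_{x,0},\theta_{y,0})$-derivations onto the
$(\theta_x,\theta_y)$-derivations. Indeed, $E_0$ is a homomorphism and
$\theta_{z,0}=\theta_z\circ E_0$, so a derivation $D$ of $\fA_n$ has the extension
$D\circ E_0$. It remains to find the dimension of the kernel.

A derivation $D$ in the kernel is determined by the scalar $D(U)$, and
\[
 x_iD(U)=D(S_iU)=D(U\phi(S_i))=D(U)\,\hat\phi(y)_i
 \quad\text{for}\quad 1\le i\le n.
\]
So the kernel has dimension at most one, and is zero if $x\ne\hat\phi(y)$.
If $x=\hat\phi(y)$, then \eqref{E:leibniz} shows that $\theta_y\circ E_1$ is a
$(\theta_{x,0},\theta_{y,0})$-derivation. It vanishes on $\fA_n$ and takes the
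value $1$ at $U$.
\end{proof}

\section{The main result}\label{S:main}

\begin{thm}[Davidson--Katsoulis]\label{T:main}
Let $n\ge2$ and $\phi_1,\phi_2\in\Aut(\fA_n)$. There is an algebra isomorphism of
$\fA_n\times_{\phi_1}\bZ^+$ onto $\fA_n\times_{\phi_2}\bZ^+$ if and only if
$\alpha\phi_1=\phi_2\alpha$ for some automorphism $\alpha$ of $\fA_n$. In that case,
both $\alpha$ and the isomorphism can be chosen isometric.
\end{thm}

\begin{proof}
Let $\gamma$ be such an isomorphism. If $\phi_1=\phi_2=\id$, take $\alpha=\id$.
Otherwise, let $f$ be given by Corollary~\ref{C:ball}, and use (F2) to choose
$\alpha\in\Aut(\fA_n)$ with $\hat\alpha=f$. By Lemma~\ref{L:cont}, $\gamma$ and
$\gamma^{-1}$ are bounded. So $D\mapsto D\circ\gamma$ and $D\mapsto D\circ\alpha$ are
linear bijections from the derivations at $(x,y)$ to those at $(f(x),f(y))$, for the
semicrossed products and for $\fA_n$ respectively. Therefore
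\[
 m_{\phi_2}(x,y)-m(x,y)=m_{\phi_1}(f(x),f(y))-m(f(x),f(y)).
\]
By Lemma~\ref{L:count}, this says that $x=\hat\phi_2(y)$ if and only if
$f(x)=\hat\phi_1(f(y))$. Hence $\hat\phi_1\circ\hat\alpha=\hat\alpha\circ\hat\phi_2$,
and (F2) gives $\alpha\phi_1=\phi_2\alpha$.

Conversely, suppose that $\alpha\phi_1=\phi_2\alpha$. By (F2), this equation persists
when $\alpha$ is replaced by the completely isometric automorphism which induces
the same map of the ball. Then $(\pi,K)\mapsto(\pi\circ\alpha,K)$ is a bijection from
the covariant pairs for $\phi_2$ to those for $\phi_1$. So
$\sum U^kA_k\mapsto\sum U^k\alpha(A_k)$ extends to an isometric isomorphism of the
semicrossed products.
\end{proof}

The hypothesis $n\ge2$ entered only through the simple connectivity of the sphere,
and it cannot be dropped (see \cite{BP,DKconj}). For $n=1$, the rotation by
$\omega\in\bT$ gives the universal algebra of two contractions with $SU=\omega US$.
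Exchanging the generators replaces $\omega$ by $\ol\omega$, although the two
rotations are not conjugate unless $\omega=\pm1$.

\section{The $d$-shift algebra}

The algebra $\A_d$ is the unital norm closed algebra generated by the coordinate
multipliers $S_1,\dots,S_d$ on the Drury--Arveson space \cite{Arv3}. Its semicrossed
products are defined as in Section~\ref{S:crossed}.

\begin{thm}[Davidson--Katsoulis]
Let $d\ge2$, and let $\phi_1,\phi_2$ be automorphisms of $\A_d$. There is an algebra
isomorphism of $\A_d\times_{\phi_1}\bZ^+$ onto $\A_d\times_{\phi_2}\bZ^+$ if and only
if $\alpha\phi_1=\phi_2\alpha$ for some automorphism $\alpha$ of $\A_d$.
\end{thm}

\begin{proof}
Sections~\ref{S:crossed}--\ref{S:main} used only that $\fA_n$ is a unital operator
algebra with generators $S_1,\dots,S_n$ satisfying (F1) and (F2). Now $\A_d$ is an
algebra of functions on $\ol{\bB}_d$ whose characters are the point evaluations
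\cite{Arv3}, which is (F1). It follows that every automorphism $\phi$ is composition
with $\hat\phi$. Composition with any element of $\Aut(\bB_d)$ is a completely
isometric automorphism of $\A_d$ \cite[Section 9]{DRS}. So all automorphisms are
completely isometric and (F2) holds. The proof of Theorem~\ref{T:main} therefore
applies word for word.
\end{proof}

\end{document}
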